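# MINIMAL SECTIONS OF CONIC BUNDLES WITHOUT DEGENERATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbf P^2$ be a standard conic bundle whose discriminant is a smooth curve of degree $d\ge4$. By a theorem of Iliev, the minimal sections of $X$ over plane curves of degree $d-3$ form two families, whose Abel–Jacobi images are a theta divisor and the whole intermediate jacobian. We give a short proof, valid for every such $X$. The degeneration to unions of lines and the deformation theory of ruled surfaces are replaced by one vanishing theorem: over a general plane curve of genus $q$, every section of self-intersection at most $q$ has nonspecial normal bundle.

## Preliminaries

We work over $\mathbf C$. Throughout, $p:X\to\mathbf P^2$ is a standard conic bundle with smooth discriminant $\Delta$ of degree $d$. Thus $X$ is a smooth projective threefold, $-K_X$ is $p$-ample, and the fibers are conics, which break into two lines exactly over $\Delta$. These lines are the points of a connected étale double cover $\pi:\tilde\Delta\to\Delta$, with involution $l\mapsto\bar l$.

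Beauville [B1] identified the intermediate jacobian $(J(X),\Theta)$ with the Prym variety of $\pi$. This describes $\Theta$ by divisors on $\tilde\Delta$. Asking for a description by irreducible curves on $X$ leads to two problems.

**(∗)** *Find a natural family of curves on $X$ whose Abel–Jacobi image is a translate of $\Theta$.*

**(∗∗)** *Determine the general fiber of its Abel–Jacobi map.*

For $d\ge4$, Iliev [Il] answered both by means of the families $\mathcal C_+$ and $\mathcal C_-$ of non-isolated and isolated minimal sections over plane curves of degree $d-3$. His main theorem [Il, (4.4)] states that one family maps onto a translate of $\Theta$ and the other onto $J(X)$. It is applied to cubic threefolds in [IM].

The difficulty is to show that the ruled models of $p^{-1}(C)$, for a general plane curve $C$ of genus $q$, have invariant $q-1$ or $q$. In [Il, §§1–3] this is done first for lines, then for unions of lines by an induction on sections of prescribed levels, and then for nearby smooth curves by a deformation argument given in outline. It is assumed there that the isolated minimal sections over lines sweep out $X$. Seiler's deformation theory [Se] and Welters' theorem of Gieseker–Petri type [W] are also invoked.

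Here we stay on a smooth curve, treat all degrees at once, and need no hypothesis of generality on $X$. If sections of small self-intersection over general curves had special normal bundles, their parameter space would carry a natural foliation. The curves of one leaf would then sweep out a rational section of $p$, and none exists. The tools are Riemann–Roch, uniform position and the Frobenius theorem.

The two families, and the idea of comparing them with divisors on $\tilde\Delta$, are Iliev's. Sections 4 and 5 are a shortened form of that part of his argument. The vanishing theorem appears to be new, but its techniques have precedents:

- Generic smoothness is used as in the Grauert–Mülich theorem [OSS] and in [La].
- The estimate (3.4) follows Castelnuovo's method [ACGH, Ch. III].
- The interpolation lemma (3.1) is related to Green's $H^0$-lemma [G], and its use for integrability to Panasyuk's criterion for Veronese webs [P].
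- The final count is the Poincaré–Siegel argument for algebraicity, as in [H2] and [Bo].

## 0. Structure of the paper

Section 1 contains the definitions. In Section 2 we state the vanishing theorem (2.1) and deduce the properties of minimal sections. Section 3 proves (2.1). The main theorem (4.4), which answers (∗), is proved in Section 4. Section 5 answers (∗∗), and Section 6 gives two examples. No result of [Il] is used in the proofs.

## 1. The surfaces $S_C$ and their ruled models

**(1.1)** *Sections over plane curves.*

Fix $k\ge1$, and put $q=(k-1)(k-2)/2$ and $n=kd$. Let $U_0\subset|\mathcal O_{\mathbf P^2}(k)|$ be the open set of smooth curves transverse to $\Delta$. For $C\in U_0$ the surface $S_C=p^{-1}(C)$ is smooth. It has $n$ singular fibers, each a pair of $(-1)$-curves.

A *section* is a curve $\Gamma\subset S_C$ which $p$ maps isomorphically onto $C$. We identify line bundles on $\Gamma$ and on $C$. The normal bundles $N=N_{\Gamma/S_C}$ and $E=N_{\Gamma/X}$ fit into the sequence
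$$0\to N\to E\to\mathcal O_C(k)\to0. \tag{1}$$
With $\Gamma^2=\deg N$, Riemann–Roch and adjunction give
$$\chi(N)=\Gamma^2-q+1,\qquad -K_X\cdot\Gamma=\Gamma^2+3k. \tag{2}$$

**(1.2)** *Minimal sections.*

Let $L=l_1+\dots+l_n$ be a divisor on $\tilde\Delta$ *over* $C$, meaning that $\pi_*L=C\cdot\Delta$. Contracting $\bar l_1,\dots,\bar l_n$ in $S_C$ gives a ruled surface $S(L)\to C$. Let $e(L)$ be the least self-intersection of a section of $S(L)$, and let $Q(L)$ be the Hilbert scheme of the sections attaining it. We use three standard facts about ruled surfaces ([H1, V], [N]).

1. Two sections differ, up to linear equivalence, by the pull-back of a divisor $\delta$ on $C$. Their self-intersections differ by $2\deg\delta$.
2. Replacing one $l_i$ by $\bar l_i$ is an elementary transformation, and so changes the parity of $e(L)$.
3. (Nagata) $e(L)\le q$.

A section $\Gamma\subset S_C$ meets exactly one line in each singular fiber. These lines form a divisor $L(\Gamma)$ over $C$, and the image of $\Gamma$ in $S(L(\Gamma))$ has self-intersection $\Gamma^2$.

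**Definition** [Il, (2.2)]**.** The section $\Gamma$ is *minimal* if $\Gamma^2=e(L(\Gamma))$. It is then *isolated* or *non-isolated* according as $Q(L(\Gamma))$ is finite or infinite.

**(1.3) Lemma.** *The map $p$ has no rational section.*

**Proof.** Since $\tilde\Delta$ is connected, a fiber $l+\bar l$ is numerically equivalent to $2l$. So every divisor on $X$ has even degree on the fibers. **q.e.d.**

## 2. The vanishing theorem and the invariants $e(L)$

**(2.1) Theorem.** *For every $k\ge1$ there is a dense open set $U\subset U_0$ such that $H^1(N_{\Gamma/S_C})=0$ for every $C\in U$ and every section $\Gamma\subset S_C$ with $\Gamma^2\le q$.*

The proof is in Section 3. By (2), the theorem implies that $\Gamma^2\ge q-1$ for every section over a curve of $U$.

**(2.2) Corollary.** *Let $C\in U$, and let $L$ be a divisor over $C$.*

(i) *$e(L)\in\{q-1,q\}$, and $Q(L)$ is smooth of pure dimension $e(L)-q+1$.*

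(ii) *The isolated minimal sections of $S_C$ are the sections with $\Gamma^2=q-1$. The non-isolated ones are those with $\Gamma^2=q$.*

(iii) *The minimal sections $\Gamma\subset S_C$ with $L(\Gamma)=L$ form a dense open subset of $Q(L)$.*

**Proof.** Let $\Gamma'\in Q(L)$ have normal bundle $N'$, and let $\Gamma\subset S_C$ be its strict transform. Then $N\subset N'$ and $\deg N'\le q$. By (2.1), $H^1(N)=0$, and so $H^1(N')=0$. Hence $Q(L)$ is smooth at $\Gamma'$, of dimension $\chi(N')=e(L)-q+1\ge0$. This proves (i). Part (ii) follows because $\Gamma^2\equiv e(L(\Gamma))\pmod 2$.

Suppose that $\Gamma'$ passes through the image of some $\bar l_i$. Then $\Gamma^2<e(L)$. This forces $e(L)=q$, and $\Gamma$ is one of the finitely many isolated minimal sections of $S_C$. This proves (iii). **q.e.d.**

**(2.3) Remark.** A decomposable ruled surface has a section of self-intersection $\le0$, so $S(L)$ is indecomposable when $e(L)>0$. If $q=1$ and $e(L)=0$, then $N'$ is a nontrivial bundle of degree $0$. Hence $H^1(N'^{-1})=0$ and $S(L)=\mathbf P(\mathcal O\oplus N')$.

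Together with (2.2)(i), this is the versality theorem [Il, (2.4)], without its sweeping hypothesis and without the bound $k<d$.

## 3. Proof of Theorem (2.1)

**(3.1)** *Conditions imposed by a finite set.*

Line bundles on curves are written additively. Let $A$ be a space of sections of a line bundle on a smooth irreducible projective curve, and let $Y$ be a finite set of points. Denote by $h_Y(A)$ the number of conditions that $Y$ imposes on $A$. For a line bundle $R$, put $h_Y(R)=h_Y(H^0(R))$. Call $Y$ *uniform for $A$* if any $h_Y(A)$ of its points impose independent conditions on $A$.

We recall two facts from [ACGH, Ch. III, §1].

(a) If $A_1,A_2\ne0$, then $\dim(A_1\cdot A_2)\ge\dim A_1+\dim A_2-1$.

(b) For a given $A$, a set of general points is uniform. So is a general member of a very ample linear system (the uniform position theorem).

**Lemma.** *Let $A,A'$ be two such spaces, and let $\lambda:A\times A\to A'$ be a bilinear map such that $\lambda(f,f')$ vanishes at every common zero of $f$ and $f'$. If $Y$ is uniform for $A'$ and $h_Y(A)\ge h_Y(A')+2$, then every $\lambda(f,f')$ vanishes on $Y$.*

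**Proof.** Choose $h_Y(A')+2$ points of $Y$ imposing independent conditions on $A$. Then $A$ is spanned by sections that are nonzero at no more than one of these points. For two such sections, $\lambda(f,f')$ vanishes at $h_Y(A')$ points of $Y$, hence on $Y$. **q.e.d.**

**(3.2)** *A family of special sections.*

By (2), the sections with $\Gamma^2\le q$ over the curves of $U_0$ have bounded degree, so they form a scheme of finite type. Suppose that (2.1) is false. Then the locus where $h^1(N)>0$ dominates $U_0$. By generic smoothness it contains a smooth irreducible locally closed subvariety $\mathcal H$, submersive over $U_0$, on which $b=h^1(N)\ge1$ is constant. We shall construct a rational section of $p$.

Let $\Gamma\in\mathcal H$. Write $H=\mathcal O_C(1)$, let $K=(k-3)H$ be the canonical bundle, and let $T\subset H^0(E)$ be the tangent space of $\mathcal H$ at $\Gamma$. The map $T\to H^0(kH)$ is the differential of $\mathcal H\to U_0$, so it is onto. Since $H^1(kH)=0$, formulas (1) and (2) give
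$$H^1(N)\xrightarrow{\ \sim\ }H^1(E),\qquad \dim T\ge\frac{k(k+3)}2,\qquad \operatorname{codim}_{H^0(E)}T\le h^0(N)\le b+1. \tag{3}$$

**(3.3) Lemma.** *There is a line subbundle $M\subset E$, different from $N$, whose quotient $R=E/M$ has $h^1(R)=b$.*

**Proof.** By (3) and Serre duality, restriction identifies $\operatorname{Hom}(E,K)$ with the $b$-dimensional space $A=H^0(K-N)$. The determinant $\phi\wedge\phi'$ of two homomorphisms $E\to K$ lies in
$$A'=H^0(2K-\det E)=H^0(K-N-3H).$$
It vanishes wherever $\phi|_N$ and $\phi'|_N$ both vanish.

We claim that it is always zero. This is clear if $A'=0$. Otherwise $b\ge\dim A'+3$ by (a), and the claim follows from Lemma (3.1) applied to $b$ general points.

Thus all nonzero $\phi$ have the same kernel $M$, and $\operatorname{Hom}(R,K)=\operatorname{Hom}(E,K)$. Finally $M\ne N$ because $\phi|_N\neq0$. **q.e.d.**

**(3.4)** *Deformations in the direction of $M$.*

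Put
$$V=T\cap H^0(M)=\ker\bigl(T\to H^0(R)\bigr).$$
Let $|B|$ be the moving part of $|K-R|$, so that $h^0(B)=b$. Let $Y$ be a general divisor of the very ample system $|B+3H|$, and put $y=\deg Y$.

**Lemma.** (i) *$h_Y(V)\ge h_Y(R)+2$.*

(ii) *The subsheaf $M'\subset M$ generated by $V$ has degree $m>k^2/2$.*

**Proof.** (i) If $H^0(R)=0$, then $V=T$ and $h_Y(V)\ge h_Y(kH)\ge2$. So assume $H^0(R)\ne0$. Then $K$ is effective, whence $k\ge3$ and $h^0(3H)\ge9$.

Since $M=N+kH-R$, we have $K-M+Y=R+B-N$. This is a subsheaf of $K-N$. Hence $h^1(M-Y)\le b$, and so $h_Y(M)\ge y-b$. By (3), $V$ has codimension at most $b+1$ in $H^0(M)$. Therefore
$$h_Y(V)\ge y-2b-1.$$

To bound $h_Y(R)$, we show that
$$\bigl(h_Y(R)-1\bigr)+\bigl(h_Y(B)-1\bigr)+\bigl(h_Y(\mathcal O(Y))-1\bigr)\le y-2.$$
If not, fix $x\in Y$ and split $Y\setminus\{x\}$ into three sets whose sizes are at most the three summands. By (b), there are sections of $R$, $B$ and $\mathcal O(Y)$ vanishing on the respective sets but not at $x$. Multiply them together and by an equation of the fixed part of $|K-R|$. The result is a section of $K+Y$ that is nonzero at exactly one point of $Y$. It is a differential with a single simple pole, which the residue theorem forbids.

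Now $h_Y(B)=b$, and $h_Y(\mathcal O(Y))=h^0(B+3H)-1\ge b+7$ by (a). Hence $h_Y(R)\le y-2b-6$, which proves (i).

(ii) By (i), $V\ne0$. A nonzero map $M'\to R$ would give $h_Y(V)\le h_Y(R)$, because $Y$ is general. So there is no such map, and $M'+K-R$ is nonspecial. Riemann–Roch and (a) give
$$m-h^0(R)+b=h^0(M'+K-R)\ \ge\ \dim V+b-1\ \ge\ \dim T-h^0(R)+b-1.$$
Thus $m\ge\dim T-1\ge k(k+3)/2-1>k^2/2$. **q.e.d.**

**(3.5) Lemma.** *After shrinking $\mathcal H$, the spaces $V$ form an integrable subbundle of its tangent bundle.*

**Proof.** Let $\mathcal G\to\mathcal H$ be the universal curve and $u:\mathcal G\to X$ the evaluation map. By cohomology and base change, we can shrink $\mathcal H$ so that the bundles $R$ form a quotient line bundle $\mathcal R$ of $u^*T_X$, and the spaces $V$ form a subbundle of $T_{\mathcal H}$. At each $\Gamma$ the Lie bracket induces a bilinear map
$$\lambda:V\times V\to T/V\subset H^0(R).$$
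We must show that $\lambda=0$.

Let $\theta$ be the composite $T_{\mathcal G}\to u^*T_X\to\mathcal R$. It sends a vector at $(\Gamma,x)$ lying over $f\in T$ to the image of $f(x)$ in $R_x$. In local coordinates $z_i$ on $X$ and a local trivialization of $\mathcal R$, it is a 1-form
$$\theta=\sum a_i\,d(z_i\circ u),\qquad\text{so that}\qquad d\theta=\sum da_i\wedge d(z_i\circ u).$$
In particular, $d\theta$ vanishes on any two vectors killed by $du$.

Suppose that $f,f'\in V$ both vanish at $x$. Extend them to local sections of the subbundle, and lift these to vector fields $\xi,\xi'$ near $(\Gamma,x)$. Then $\theta(\xi)$ and $\theta(\xi')$ vanish identically. At $(\Gamma,x)$, the vectors $du(\xi)$ and $du(\xi')$ are tangent to $\Gamma$. After adding vector fields tangent to the fibers of $\mathcal G\to\mathcal H$, we may assume that they are zero. At that point,
$$\lambda(f,f')(x)=\theta([\xi,\xi'])=-d\theta(\xi,\xi')=0.$$

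By (3.1) and (3.4)(i), every value of $\lambda$ now vanishes on the general divisor $Y$. Hence $\lambda=0$. **q.e.d.**

**(3.6)** *Construction of the rational section.*

By the Frobenius theorem there is a small connected complex submanifold $\Lambda\subset\mathcal H$ whose tangent spaces are the spaces $V$. Fix $\Gamma\in\Lambda$, and restrict $u$ to the family $\mathcal G_\Lambda$ over $\Lambda$, which is a connected manifold.

Since $\theta$ vanishes on $\mathcal G_\Lambda$, the map $u$ has rank at most $2$ there. It has rank $2$ at a general point $x\in\Gamma$, because $V\ne0$. Near $x$ it is therefore a submersion onto a germ of a smooth surface $\Sigma\subset X$, in which $\Gamma$ has normal bundle $M$. As $M\ne N$, the map $p|_\Sigma$ is a local isomorphism. We show that $\Sigma$ is the graph of a rational map.

First we claim that, for every line bundle $\mathcal A$ on $X$,
$$\dim u^*H^0(X,\mathcal A)\le\sum_{i\ge0}h^0(\mathcal A|_\Gamma-iM'). \tag{4}$$
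Filter the space on the left by the order of vanishing along the fiber $\Gamma\subset\mathcal G_\Lambda$. Only $0$ has infinite order. If $u^*s$ has order at least $i$, its Taylor term of degree $i$ assigns to each $f\in V$ a section $s_i(f)\in H^0(\mathcal A|_\Gamma)$.

Near $x$ we have $s|_\Sigma=\sigma w^i$, where $w$ is an equation of $\Gamma$ in $\Sigma$. So $s_i(f)=\sigma\cdot dw(f)^i$ there. It follows that the meromorphic section $s_i(f)/f^i$ of $\mathcal A|_\Gamma-iM'$ is the same for all $f\ne0$. It has no poles, because $V$ generates $M'$. It is zero only if $u^*s$ has order greater than $i$. So the $i$-th graded piece embeds in $H^0(\mathcal A|_\Gamma-iM')$, which proves (4).

Now embed $X$ in a projective space $\mathbf P^r$ with coordinates $t_0,\dots,t_r$, where $t_0(x)\ne0$. Take $\mathcal A=\mathcal O_X(1)\otimes p^*\mathcal O(j)$, of degree $a=jk+\deg\mathcal O_\Gamma(1)$ on $\Gamma$. The right side of (4) is at most
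$$\sum_{0\le i\le a/m}(a-im+1)=\frac{k^2}{2m}\,j^2+O(j).$$
By (3.4)(ii), this is less than $j^2$ for large $j$. But the pairs $(F,F')$ of ternary forms of degree $j$ form a space of dimension $(j+1)(j+2)$. Hence for each $\nu$ there is a nonzero pair with $Ft_\nu=F't_0$ on $\Sigma$. Since $p(\Sigma)$ is open, $F\ne0$.

Thus on $\Sigma$ each $t_\nu/t_0$ is the pull-back of a rational function on $\mathbf P^2$. These functions define a rational map $\mathbf P^2\dashrightarrow\mathbf P^r$ which agrees with $(p|_\Sigma)^{-1}$ on a Zariski dense set. It is therefore a rational section of $p$. This contradicts (1.3) and proves Theorem (2.1). **q.e.d.**

## 4. The Prym variety and the families $\mathcal C_+$ and $\mathcal C_-$

From now on $d\ge4$ and $k=d-3$. Let $g$ be the genus of $\Delta$. Then $n=2g-2$ and $|\mathcal O_{\mathbf P^2}(k)|=|K_\Delta|\cong\mathbf P^{g-1}$.

**(4.1)** *Two classical results.*

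Let $P$ be the Prym variety of $\pi$, of dimension $g-1$, and let $\Phi$ be the Abel–Jacobi map of $X$.

*Wirtinger–Mumford* [M]. The fiber $\operatorname{Nm}^{-1}(K_\Delta)\subset\operatorname{Pic}^{n}(\tilde\Delta)$ is the disjoint union of two translates $P^{\rm ev}$ and $P^{\rm odd}$ of $P$, on which $h^0$ is even and odd respectively. The set $\Xi=\{\mathcal L\in P^{\rm ev}:h^0(\mathcal L)>0\}$ is a translate of the theta divisor of $P$.

*Beauville* [B1, Ch. II–III]; see also [FJSVV, §5]. The incidence correspondence $\{(x,l):x\in l\}\subset X\times\tilde\Delta$ induces an isomorphism $\beta:J(X)\to P$ of principally polarized abelian varieties.

A section $\Gamma$ meets $p^{-1}(\Delta)$ transversally, once on each line of $L(\Gamma)$. So for algebraically equivalent sections,
$$\beta\,\Phi(\Gamma-\Gamma')=\mathcal O_{\tilde\Delta}\bigl(L(\Gamma)-L(\Gamma')\bigr). \tag{5}$$

**(4.2)** *The two families and their divisors.*

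Let $U$ be as in (2.1). Let $\mathcal C^0_+$ and $\mathcal C^0_-$ be the schemes of non-isolated and of isolated minimal sections over the curves of $U$. By (2.2), they consist of all sections with $\Gamma^2=q$ and $\Gamma^2=q-1$ respectively. Since $H^1(N)=0$, they are smooth over $U$, of relative dimensions $1$ and $0$.

The *canonical families* $\mathcal C_+$ and $\mathcal C_-$ are their closures in the Hilbert scheme of $X$. They do not depend on the choice of $U$, and they have pure dimensions $g$ and $g-1$.

Let $W$ be the variety of effective divisors $L$ on $\tilde\Delta$ with $\pi_*L\in|K_\Delta|$. It is the disjoint union of two closed sets $W^{\rm ev}$ and $W^{\rm odd}$, which $L\mapsto\mathcal O(L)$ maps onto $\Xi$ and onto $P^{\rm odd}$.

Let $W^0$ be the part of $W$ over $U$. It is an étale cover of $U$ of degree $2^n$. It is dense in $W$, because the map $W\to|K_\Delta|$ is open, being a base change of the finite flat map $S^n\tilde\Delta\to S^n\Delta$. Put
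$$W_+=\{L\in W^0:e(L)=q\},\qquad W_-=\{L\in W^0:e(L)=q-1\}.$$
The maps
$$\psi:\mathcal C^0_\pm\to W^0,\qquad\Gamma\mapsto L(\Gamma),$$
are smooth, since $W^0\to U$ is étale. By (2.2)(iii) their images are $W_\pm$.

**(4.3) Lemma.** *The sets $W_+$ and $W_-$ are irreducible. Their closures are $W^{\rm ev}$ and $W^{\rm odd}$, in some order.*

**Proof.** The sets $W_\pm$ partition $W^0$. They are open because $\psi$ is smooth, and nonempty by the second fact in (1.2). So for the first assertion it suffices to show that $W^0$ has at most two connected components. This is well known (cf. [B2]), and we recall the argument.

The monodromy group of $U$ acts on the $2n$ lines over $C\cap\Delta$. It is transitive on the pairs $(l,l')$ with $\pi(l)\ne\pi(l')$, since the triples $(l,l',C)$ form an open set in a $\mathbf P^{g-3}$-bundle over an open subset of $\tilde\Delta\times\tilde\Delta$. A loop around a curve simply tangent to $\Delta$ acts as a permutation $(l\ l')(\bar l\ \bar l')$. By transitivity the group contains all permutations of this form. The permutation $(l_i\ \bar l_j)(\bar l_i\ l_j)$ replaces $l_i+l_j$ in $L$ by $\bar l_i+\bar l_j$. Hence there are at most two orbits of divisors over $C$.

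The second assertion follows because $W^0$ is dense in $W=W^{\rm ev}\sqcup W^{\rm odd}$ and both parts are nonempty. **q.e.d.**

**(4.4) Theorem.** *Let $p:X\to\mathbf P^2$ be any standard conic bundle with smooth discriminant of degree $d\ge4$. In each of the families $\mathcal C_\pm$ all the curves are algebraically equivalent. Let $\Phi_\pm:\mathcal C_\pm\to J(X)$ be the Abel–Jacobi maps, defined up to translation, and let $Z_\pm$ be their images. Then exactly one of the following holds.*

**(1)** *$Z_+$ is a translate of $\Theta$ and $Z_-=J(X)$. Moreover $h^0(L(\Gamma))=2$ for general $\Gamma\in\mathcal C_+$, and $h^0(L(\Gamma))=1$ for general $\Gamma\in\mathcal C_-$.*

**(2)** *$Z_-$ is a translate of $\Theta$ and $Z_+=J(X)$. Moreover $h^0(L(\Gamma))=2$ for general $\Gamma\in\mathcal C_-$, and $h^0(L(\Gamma))=1$ for general $\Gamma\in\mathcal C_+$.*

**Proof.** Fix a sign. Each component of $\mathcal C^0_\pm$ has open image in the irreducible variety $W_\pm$. So any two components contain sections with the same divisor $L$. By (1.2), two such sections differ by the pull-back of a divisor of degree $0$ on $C$. Hence all curves of $\mathcal C_\pm$ are algebraically equivalent.

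The Abel–Jacobi map is a morphism on a projective desingularization of $\mathcal C_\pm$, so $Z_\pm$ is the closure of $\Phi_\pm(\mathcal C^0_\pm)$. By (5), $\beta(Z_\pm)$ is a translate of the image of $\overline{W_\pm}$ in $\operatorname{Pic}^n(\tilde\Delta)$. By (4.3), this image is $\Xi$ for one sign and $P^{\rm odd}$ for the other.

Finally, $W^{\rm ev}$ and $W^{\rm odd}$ are irreducible of dimension $g-1$. They map onto varieties of dimensions $g-2$ and $g-1$, and the fibers are complete linear systems. So $h^0(L)=2$ for general $L\in W^{\rm ev}$, and $h^0(L)=1$ for general $L\in W^{\rm odd}$. **q.e.d.**

## 5. The general fibers of $\Phi_+$ and $\Phi_-$

By (5), a point $z\in Z_\pm$ corresponds to a line bundle $\mathcal L$ on $\tilde\Delta$. Taking total transforms in $S_C$, we regard $Q(L)$ as a subset of $\mathcal C_\pm$.

**(5.1) Theorem.** *Let $z\in Z_\pm$ be general.*

*In case* (4.4)(1), *the fiber $\Phi_+^{-1}(z)$ is a surface, and $\psi$ maps it rationally onto $|\mathcal L|\cong\mathbf P^1$ with general fiber the smooth curve $Q(L)$. The fiber $\Phi_-^{-1}(z)$ is the finite set $Q(L)$, where $|\mathcal L|=\{L\}$.*

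*In case* (4.4)(2), *the fiber $\Phi_-^{-1}(z)$ is a curve covering $|\mathcal L|\cong\mathbf P^1$, with general fiber the finite set $Q(L)$. The fiber $\Phi_+^{-1}(z)$ is the smooth curve $Q(L)$, where $|\mathcal L|=\{L\}$.*

**Proof.** The boundary $\mathcal C_\pm\setminus\mathcal C^0_\pm$ has smaller dimension than $\mathcal C_\pm$, so it contains no component of a general fiber. By (5), that fiber is the closure of $\psi^{-1}(|\mathcal L|\cap W_\pm)$. Now apply (2.2) and (4.4). **q.e.d.**

**(5.2)** *The sets $Q(L)$.*

The explicit descriptions in [Il, (5.8)] follow from (2.2), (2.3) and the theory of ruled surfaces [H1, V.2].

(i) Let $d=4$ or $5$. For $L\in W_+$ we have $S(L)=\mathbf P^1\times\mathbf P^1$ and $Q(L)\cong\mathbf P^1$. For $L\in W_-$ we have $S(L)=\mathbf F_1$, and $Q(L)$ is a point.

(ii) Let $d=6$, so that $C$ is elliptic. For $L\in W_+$, the surface $S(L)$ is the indecomposable ruled surface of odd invariant, and $Q(L)\cong C$. For $L\in W_-$, it is $\mathbf P(\mathcal O\oplus N)$ with $N$ nontrivial of degree $0$, and $Q(L)$ has two points.

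(iii) Let $d\ge7$, so that $q\geq3$. A member of $Q(L)$ with normal bundle $N$ presents $S(L)$ by a nonsplit extension of $N$ by $\mathcal O_C$. This gives a point $\epsilon$ in the projective space to which $|K+N|$ maps $C$. That map is an embedding, since either $\deg N\ge3$, or $\deg N=2$ and $h^0(N)=0$.

By [LN, Prop. 2.4], the other members of $Q(L)$ correspond bijectively to the line bundles $\mathcal O_C(D)$, where $D$ is effective of degree $e(L)$ and its span contains $\epsilon$. By (2.2), this set has the expected dimension: $1$ on $W_+$ and $0$ on $W_-$.

## 6. Examples

By (2), the curves of $\mathcal C_-$ and $\mathcal C_+$ have anticanonical degrees $g-1$ and $g$. This determines their numerical classes. The two cases below agree with [Il, §6], whose further applications are not reproved here.

**(6.1)** *The cubic threefold blown up along a general line.* Here $d=5$ and $-K_X=h+p^*\mathcal O(1)$, where $h$ is the hyperplane class of the cubic. The general curves of $\mathcal C_-$ are rational cubics meeting the line once. Those of $\mathcal C_+$ are rational quartics meeting it twice.

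**(6.2)** *The general divisor of bidegree $(2,2)$ in $\mathbf P^2\times\mathbf P^2$.* Here $d=6$ and $-K_X=\mathcal O(1,1)$. The general curves of $\mathcal C_-$ and $\mathcal C_+$ are elliptic, of bidegrees $(3,6)$ and $(3,7)$.
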